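\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LB}{\mathbb B}
\newcommand{\Ob}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Radius of Convergence]{The Radius of Convergence of Boundary Expansions for Minimal Graphs in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Jiang proved that the boundary expansion of a minimal graph in the hyperbolic space converges near analytic boundary points. We determine its radius of convergence asymptotically. If the boundary has the Taylor series $\sum\varphi_k$ over its tangent plane and $\gamma=\sup_k\|\varphi_k\|^{1/(k-1)}$, then, under a fixed curvature bound, the radius is $(1+o(1))/\gamma$ as $\gamma\to\infty$. This holds in every dimension, uniformly over all solutions, and even for entire boundary values. We also prove that the expansion converges only if the boundary is analytic.
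\end{abstract}

\maketitle

\section{Introduction}

The behavior at infinity of a minimal hypersurface in $\mathbb H^{n+1}$, $n\ge2$, is governed by a degenerate elliptic equation. Anderson \cite{An} constructed such hypersurfaces with prescribed asymptotic boundary, and Hardt and Lin \cite{HL} proved their $C^1$-regularity at infinity. For a bounded smooth domain $\Omega\subset\R^n$ with $H_{\partial\Omega}\ge0$, Lin \cite{Lin} solved the problem
\begin{equation}\label{eq-f}
\Delta f-\frac{f_if_j}{1+|Df|^2}f_{ij}+\frac nf=0,\quad f>0\quad\text{in }\Omega,\qquad f=0\quad\text{on }\partial\Omega.
\end{equation}
In this paper, we find how far from the boundary the expansion of such a graph converges.

Near a point of $\partial\Omega$, the graph of $f$ is also the graph of a function $u$ over its vertical tangent plane \cite{Lin}. Write $z=(x,t)\in\R^{n-1}\times\R$, $B_r^+=B_r\cap\{t>0\}$ and $B_r'=B_r\cap\{t=0\}$. After a dilation,
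\begin{equation}\label{eq-u}
\Delta u-\frac{u_iu_j}{1+|Du|^2}u_{ij}-\frac ntu_t=0\quad\text{in }B_1^+,\qquad u=\varphi\quad\text{on }B_1',
\end{equation}
where $\varphi\in C^\infty(B_1')$ represents $\partial\Omega$ and
\begin{equation}\label{eq-norm}
\varphi(0)=0,\qquad D\varphi(0)=0,\qquad |D^2\varphi|\le1.
\end{equation}
Solutions of \eqref{eq-u} are understood to be smooth in $B_1^+$ and continuous up to $B_1'$. Following work of Lin \cite{Lin} and Tonegawa \cite{To}, Han and Jiang \cite{HJ1} proved that
\begin{equation}\label{eq-exp}
u\sim\varphi(x)+\sum_{i\ge2}\ \sum_{0\le j\le(i-1)/n}c_{i,j}(x)\,t^i(\log t)^j .
\end{equation}
The coefficients are smooth, and the remainder after the terms with $i\le k$ is $C^k$ and vanishes on $B_1'$ with its derivatives up to order $k$. There are no logarithms if $n$ is even. All coefficients are determined by $\varphi$ and the \emph{nonlocal coefficient} $h=c_{n+1,0}$.

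If $\varphi$ and $h$ are analytic, the series converges for small $t$ by the work of Kichenassamy and Littman \cite{Ki}, \cite{KL}. Han and Jiang \cite{HJ2} showed that the analyticity of $\varphi$ alone implies convergence to $u$ near the boundary. This proved Lin's conjecture on analyticity up to the boundary whenever no logarithms occur. Jiang and Xie \cite{JX} extended their theorem to area-minimizing currents of multiplicity one and higher codimension. These results do not identify the region of convergence, nor do they say whether analyticity is needed.

We say that a series converges \emph{normally} on a set if the suprema of the absolute values of its terms are summable. Our first result adds the converse to the theorem of \cite{HJ2}.

\begin{theorem}\label{thm-iff}
Let $\Omega$ be a bounded smooth domain with $H_{\partial\Omega}\ge0$, let $f$ solve \eqref{eq-f}, and let $x_0\in\partial\Omega$. The expansion \eqref{eq-exp} at $x_0$ converges normally in some half ball centered at the origin if and only if $\partial\Omega$ is analytic near $x_0$.
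\end{theorem}

To state the main result, we expand each $c_{i,j}$ at the origin and obtain
\begin{equation}\label{eq-taylor}
u\sim\sum_{k,j}P_{k,j}(z)(\log t)^j,
\end{equation}
where $P_{k,j}$ is a homogeneous polynomial of degree $k$. For $n$ even, this is the Taylor series of $u$. Let $R(u)$ be the supremum of the $r$ for which \eqref{eq-taylor} converges normally in $B_r^+$. For a homogeneous polynomial $P$, let $\|P\|$ be the maximum of $|P|$ on the real unit sphere. With $\varphi_k$ the part of degree $k$ in the Taylor series of $\varphi$ at $0$, set
$$\gamma=\gamma(\varphi)=\sup_{k\ge2}\|\varphi_k\|^{1/(k-1)}.$$
This quantity scales like a curvature. It is familiar from Smale's work \cite{Sm} on Newton's method.

\begin{theorem}\label{thm-main}
For every $\delta\in(0,1)$ there is $r_0=r_0(n,\delta)>0$ such that the following holds for every solution $u$ of \eqref{eq-u}--\eqref{eq-norm}.

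$(1)$ Suppose $\varphi$ is analytic in $B_1'$, and set $\rho=\min\{1/\gamma,r_0\}$. Then \eqref{eq-taylor} converges normally to $u$ in $B^+_{(1-\delta)\rho}$, and \eqref{eq-exp} converges normally to $u$ in $\{t>0,\ |x|+t<(1-\delta)\rho\}$.

$(2)$ Let $r\le r_0$. Suppose either that the terms of \eqref{eq-exp} are uniformly bounded in $B_r^+$, or that $\varphi$ is analytic in $B_1'$ and the terms of \eqref{eq-taylor} are uniformly bounded in $B_r^+$. Then $\varphi$ is analytic in $B_r'$ and $r\gamma\le1+\delta$.
\end{theorem}

\begin{cor}\label{cor-radius}
If $\varphi$ is analytic in $B_1'$ and $\gamma>2/r_0$, then
$$1-\delta\le\gamma(\varphi)\,R(u)\le1+\delta .$$
\end{cor}

Thus, to leading order, the radius is determined by the Taylor coefficients of the boundary at one point, although the series contains the nonlocal coefficient. No bound on $u$ is assumed.

The upper bound is a nonlinear effect, since $\gamma$ is a supremum and not the upper limit in the Cauchy--Hadamard formula. For example, $\varphi=N^{-2}(1-\cos Nx_1)$ is entire, but Stirling's formula gives $\gamma\sim N/\log N$. Hence every solution with this boundary value has $R(u)\sim(\log N)/N$.

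Some truncation of $1/\gamma$ is necessary: the solution with $\varphi=0$ and $u_t=t^n(1-t^{2n})^{-1/2}$ has $\gamma=0$ and $R(u)=1$. Our proof gives no rate for the convergence $\gamma R(u)\to1$, and the upper bound uses that the codimension is one.

We prove the lower bound in two steps. First, we continue $h$ to the Lie ball, the domain to which harmonic functions in a ball extend \cite{Si}. For this we combine the parameter trick of Angenent \cite{Ang} with complex scaling as in \cite{SZ}. Second, we solve the singular Cauchy problem for small $t$ and continue its solution by the method of Zerner \cite{Ze} and Bony and Schapira \cite{BS}.

For the upper bound, we observe that a convergent expansion produces a second \emph{real} solution, by $t\mapsto-t$ for $n$ even and by $\log t\mapsto\log t+1$ for $n$ odd. Real solutions obey universal estimates, and the two solutions together satisfy an elliptic problem in which $\varphi$ is an unknown. This problem involves the higher Willmore operators studied by Graham and Reichert \cite{GR}.

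Section \ref{sec-pre} collects formal and real estimates. Section \ref{sec-nonlocal} treats the nonlocal coefficient. Sections \ref{sec-lower} and \ref{sec-upper} prove the two parts of Theorem \ref{thm-main}. The appendix contains the continuation lemma. We use the expansion \eqref{eq-exp}, but not the convergence theorems quoted above.

\section{The Formal Expansion and Basic Estimates}\label{sec-pre}

We write the equation as
$$Lu=Q(u),\qquad L=\Delta-\frac nt\partial_t,\qquad Q(u)=\frac{u_iu_ju_{ij}}{1+Du\cdot Du}.$$
The dot is bilinear, so the equation makes sense for complex functions with small gradient. With Greek indices denoting tangential derivatives, its polynomial form is
\begin{equation}\label{eq-poly}
(1+u_\alpha u_\alpha)Lu-u_\alpha u_\beta u_{\alpha\beta}+u_t^2\Delta_xu-2u_\alpha u_tu_{\alpha t}-\frac ntu_t^3=0 .
\end{equation}
A formal solution is a series $W=\sum_it^iw_i(x,\ell)$, where $w_0=\varphi$, $w_1=0$, and $w_i$ is a polynomial in $\ell=\log t$, such that
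\begin{equation}\label{eq-rec}
(i+\partial_\ell)(i-n-1+\partial_\ell)w_i=-\Delta_xw_{i-2}+[Q(W)]_{i-2}.
\end{equation}
The bracket is the coefficient of $t^{i-2}$. It involves only $w_l$ with $l<i$.

\begin{lemma}\label{lem-formal}
There is a differential operator $\Ob_n$ such that each pair $(\varphi,h)$ determines a unique formal solution with $w_{n+1}=h+\Ob_n(\varphi)\ell$. We have $\deg w_i\le(i-1)/n$ for $i\ge2$. If $n$ is even, then $\Ob_n=0$ and $W$ is independent of $\ell$.

If $n$ is odd, then $\Ob_n(\varphi)$ is a sum of products $D^{k_1}\varphi\cdots D^{k_q}\varphi$, with $k_l\ge2$ and $\sum(k_l-1)=n$, whose coefficients are analytic in $D\varphi$. Its principal symbol is a nonzero constant times $(g^{\alpha\beta}\xi_\alpha\xi_\beta)^{(n+1)/2}$, where $g_{\alpha\beta}=\delta_{\alpha\beta}+\varphi_\alpha\varphi_\beta$.
\end{lemma}

\begin{proof}
For $i\ne n+1$, the left side of \eqref{eq-rec} is invertible on polynomials and preserves degrees. For $i\le n$, the $w_i$ are therefore independent of $\ell$, and those of odd index vanish by parity. For $i=n+1$, the right side determines the coefficient of $\ell$, and it vanishes if $n$ is even.

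By \eqref{eq-poly}, each term in the recursion for $w_i$ has either indices with sum at most $i$, or three positive indices with sum $i+2$. The degree bound follows by induction. The relation $\sum(k_l-1)=n$ expresses the invariance under dilations. Finally, for even $i\le n+1$, the derivative $D^i\varphi$ enters \eqref{eq-rec} only through $-g^{\alpha\beta}\partial_{\alpha\beta}w_{i-2}$.
\end{proof}

The next estimate is standard; compare \cite{Lin}, \cite{HJ1}. We recall the proof because the constants must not depend on $u$.

\begin{lemma}\label{lem-real}
Let $u$ solve \eqref{eq-u} with $|D\varphi|,|D^2\varphi|\le1$. For $r<1$ there are $C$ and $t_0>0$, depending only on $n$ and $r$, such that for $|x|\le r$ and $0<t\le t_0$,
$$|u-\varphi|\le Ct^2,\qquad|D(u-\varphi)|\le Ct,\qquad|D^mu|\le Ct^{2-m}\quad(m=2,3,4).$$
\end{lemma}

\begin{proof}
Fix $|x_0|\le(1+r)/2$. Take two balls of radius $c(n,r)$ in $\R^{n+1}$, centered on $\{t=0\}$, which touch the graph of $\varphi$ over $x_0$ from opposite sides. Hemispheres are minimal. By letting concentric hemispheres grow and applying the maximum principle, we see that the graph of $u$ enters neither ball. By continuity it passes between them, so $|u(x_0,t)-\varphi(x_0)|\le Ct^2$ for small $t$.

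The affine function $l(x)$ tangent to $\varphi$ at $x_0$ is a solution, and $|u-l|\le Ct^2$ in $B_{t/2}(x_0,t)$ if $|x_0|\le r$. The subgraph of $u$ minimizes the hyperbolic perimeter, since its boundary is calibrated by the foliation $u+\text{const}$. De Giorgi's regularity theorem \cite{Simon} and the Schauder estimates for $u-l$, applied at the scale $t$, give the remaining bounds.
\end{proof}

We call a solution $v$ in $B_1^+$ \emph{$\eps$-flat} if it is $C^1$ up to $B_1'$, $v_t=0$ on $B_1'$, and
$$|v|+|Dv|\le\eps,\qquad|D^mv|\le\eps t^{2-m}\quad(m=2,3,4).$$
We always denote its boundary value by $\psi$. Under \eqref{eq-norm}, Lemma \ref{lem-real} shows that, for small $|x_0|+\lambda$,
\begin{equation}\label{eq-flat}
\lambda^{-1}\big(u(x_0+\lambda x,\lambda t)-\varphi(x_0)\big)\quad\text{is $C(|x_0|+\lambda)$-flat.}
\end{equation}

The \emph{Lie ball} $\LB_r\subset\C^n$ is the convex hull of $\{e^{i\theta}z:z\in B_r,\ \theta\in\R\}$. Let $\LB_r'$ be the Lie ball in $\C^{n-1}$. The support function of $\LB_r$ is
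\begin{equation}\label{eq-support}
\sup_{z\in\LB_r}\re(\xi\cdot z)=r\max_\theta|\re(e^{i\theta}\xi)| .
\end{equation}
A homogeneous polynomial $P$ of degree $k$ satisfies
\begin{equation}\label{eq-lie}
|P|\le(k+1)r^k\|P\|\quad\text{in }\LB_r,
\end{equation}
and likewise in $\LB_r'$. Indeed, write $z=e^{i\theta}(\alpha e+i\beta e')$ with $e,e'$ real and orthonormal and $\alpha,\beta\ge0$. Then $\alpha+\beta<r$ by \eqref{eq-support}. Moreover, $P(pe+qe')=\sum a_m(p+iq)^m(p-iq)^{k-m}$, and $|a_m|\le\|P\|$ because the $a_m$ are Fourier coefficients.

\begin{lemma}\label{lem-fourier}
Let $g$ be a function in $B_1'$, and let $r>0$ and $\alpha\in\R$ satisfy $e^\alpha r<1$. Let $\mathcal U$ be a convex neighborhood of $(\alpha+i[-\pi,\pi])\times\{0\}$ in $\C\times\C^{n-1}$. Suppose that for each $x\in B_r'$ the function $(a,b)\mapsto g(e^ax+b)$ extends from real $(a,b)$ to a holomorphic function in $\mathcal U$ bounded by $M$. Then $g$ is analytic near $0$ and $\|g_k\|\le M(e^\alpha r)^{-k}$.
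\end{lemma}

\begin{proof}
By analytic continuation, the extension $H(a,b,x)$ satisfies
\begin{equation}\label{eq-shift}
H(a,b,x+y)=H(a,b+e^ay,x)
\end{equation}
for small real $y$, and $H(a,b,0)$ is independent of $a$. Hence $H$ is analytic in $x$, $g$ is analytic near $0$, and $H(a,0,x)=g(e^ax)$ for small $x$. Therefore
$$\frac1{2\pi}\int_{-\pi}^\pi H(\alpha+i\theta,0,x)e^{-ik\theta}\,d\theta=g_k(e^\alpha x)$$
for small $x$, and by analyticity for all $x\in B_r'$.
\end{proof}

\section{The Continuation of the Nonlocal Coefficient}\label{sec-nonlocal}

In this section, we show that $h$ extends to almost the same Lie ball as the boundary value.

\begin{theorem}\label{thm-h}
For $r<1$ there are $\eps_0>0$ and $C$ with the following property. Let $v$ be $\eps$-flat with $\eps\le\eps_0$, and suppose that $\psi$ extends holomorphically to $\LB_1'$ with $|\psi|\le\eps$. Then the germ at $0$ of the nonlocal coefficient $h$ of $v$ extends holomorphically to $\LB_r'$, and $|h|\le C\eps$ there.
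\end{theorem}

We first deform the equation. Choose smooth radial functions $\chi,\zeta,\zeta_0$ with values in $[0,1]$ and support in $B_1$. We require that $\chi=1$ near $\bar B_r$, that $\zeta=1$ in an open ball containing the support of $\chi$, and that $\zeta_0=1$ on the support of $\zeta$. Set
$$\Phi_{a,b}(z)=e^{a\chi(z)}z+\chi(z)(b,0).$$
For small real $(a,b)$ this is a diffeomorphism of the half space. For a differential operator $F$, define $F_{a,b}$ by $F_{a,b}(v\circ\Phi_{a,b})=F(v)\circ\Phi_{a,b}$. Thus $D$ is replaced by $(D\Phi_{a,b})^{-T}D$, and $t$ by $e^{a\chi}t$.

In the variable $s=\log|z|$, the map $\Phi_{a,0}$ is $s\mapsto\sigma(s)=s+a\chi$, and its Jacobian is $e^{na\chi}\sigma'$. Hence $F_{a,b}$ extends holomorphically to $(a,b)$ in a convex neighborhood $\mathcal U$ of $i[-\pi,\pi]\times\{0\}$ on which $\re\sigma'\ge1/2$. We shrink $\mathcal U$ when necessary. In polar coordinates, $-\Delta_{a,0}$ has the principal symbol
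$$e^{-2\sigma}\big(\sigma'^{-2}\xi^2+|\eta|^2\big).$$
It is elliptic however large $\sigma'$ is, because $\sigma'^2$ is never a negative number. This is why a full rotation fits into a thin annulus.

Let $X^m_\mu$ be the space of functions on the half space with finite norm
$$\sup_{z=(x,t)}t^{-\mu}\|w(z+t\,\cdot)\|_{C^{m,1/2}(B_{1/2})}.$$
For Section \ref{sec-upper} we also need the spaces
$$Z=\{f\in X^1_{n-1/2}:f=0\text{ outside }B_1\},\qquad Y=\{w\in X^3_n:Lw\in Z\},$$
with $\|w\|_Y=\|Lw\|_Z$. We call an operator \emph{subordinate} if it is a combination of $D_x^2$, $tD^2$ and $D$ with coefficients in $X^1_0$ that vanish outside $B_1$. Since $\Phi_{a,b}$ commutes with $t\mapsto-t$, the entries of $D\Phi_{a,b}$ that mix $x$ and $t$ are odd in $t$. It follows that
\begin{equation}\label{eq-sub}
L_{a,b}-e^{-2a\chi}L\quad\text{is subordinate.}
\end{equation}

\begin{lemma}\label{lem-linear}
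For $(a,b)\in\mathcal U$, the following hold with uniform bounds.

$(1)$ $L_{a,b}:X^{m+2}_\mu\to X^m_{\mu-2}$ is an isomorphism for $m=0,1$ and $1\le\mu\le n+1/2$.

$(2)$ $L_{a,b}:Y\to Z$ is an isomorphism, and subordinate operators map $Y$ to $Z$. There is a bounded map $\tau:Y\to L^\infty(\R^{n-1})$ with
$$|w-\tau(w)t^{n+1}|\le C\|w\|_Yt^{n+3/2}.$$
\end{lemma}

\begin{proof}
It suffices to take $b=0$, since small $b$ gives a small perturbation.

(1) Regard functions of $(x,t)$ as functions of $\hat z=(x,y)\in\R^{n-1}\times\R^{n+3}$, with $t=|y|$. Then $L=t^{n+1}\circ\Delta_{\hat z}\circ t^{-n-1}$, and we set
$$Gf(z)=-c_nt^{n+1}\int_{\R^{2n+2}}\frac{t_1^{-n-1}f(z_1)}{|\hat z-\hat z_1|^{2n}}\,d\hat z_1,$$
where $c_n$ normalizes the Newton kernel. Since $Lt^\mu=-\mu(n+1-\mu)t^{\mu-2}$, the bound $|f|\le t^{\mu-2}$ implies $|Gf|\le Ct^\mu$. If $Lw=0$ and $|w|\le Ct^\mu$, then $t^{-n-1}w$ has a removable singularity on $\{y=0\}$ and vanishes by Liouville's theorem. So $G$ inverts $L$.

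If $\theta$ is the angle between $\hat z$ and $\hat z_1$, then
$$|\hat z-\hat z_1|^2=4e^{s+s_1}\sinh\frac{s-s_1+i\theta}2\,\sinh\frac{s-s_1-i\theta}2 .$$
For real $a$, the inverse $G_a$ of $L_{a,0}$ is obtained by replacing $s,s_1$ with $\sigma(s),\sigma(s_1)$ and inserting the Jacobian. We define $G_a$ for complex $a$ by the same formula. We have
$$|\re(\sigma(s)-\sigma(s_1))|\ge\tfrac12|s-s_1|,$$
and $\sigma(s)-\sigma(s_1)$ differs from $s-s_1$ by at most $C\min\{1,|s-s_1|\}$. Since $|\sinh(p+iq)|^2=\sinh^2p+\sin^2q$, the replacement decreases the modulus of each factor by at most a constant factor.

Thus the kernel of $G_a$ is holomorphic in $a$ and is dominated by a multiple of the kernel of $G$. The identities $L_{a,0}G_a=I$ and $G_aL_{a,0}=I$ extend from real to complex $a$ by analytic continuation. The scaled interior Schauder estimates finish the proof of (1).

(2) Let $f\in Z$ and $w=G_af$. The Newton potential of $|y|^{-3/2}\mathbf 1_{B_1}$ is bounded, so $w\in X^3_n\cap X^3_{n+1}$. By differentiating $L_{a,0}w=f$ in $x$, we see that $L_{a,0}D_xw$ has bounded support and belongs to $X^0_{n-3/2}$. Hence $D_xw\in X^2_{n+1/2}$ by (1). It follows that subordinate operators send $w$ into $Z$. For $a=0$ this says that they map $Y$ to $Z$. For general $a$, together with \eqref{eq-sub}, it shows that $w\in Y$ and that $L_{a,0}:Y\to Z$ is an isomorphism. Finally,
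$$\partial_t(t^{-n}w_t)=t^{-n}(Lw-\Delta_xw)=O(t^{-1/2}),$$
and two integrations give $\tau(w)$.
\end{proof}

\begin{lemma}\label{lem-ode}
Let $U\subset\C^{n-1}$ be open, and let $V$ be a solution in $U\times(0,t_0)$ that is holomorphic in $x$. Suppose that $|DV|\le1/2$ and, for some $\eps\le1$ and some function $\Psi(x)$,
$$|\Psi|\le\eps,\qquad|V-\Psi|+t|V_t|+t^2|V_{tt}|\le\eps t^2 .$$
Then $V$ is asymptotic, with two $t$-derivatives and locally uniformly in $U$, to a formal solution with data $(\Psi,h)$. The function $h$ is holomorphic, is bounded by $C\eps$ on compact subsets, and depends holomorphically on parameters if $V$ does.
\end{lemma}

\begin{proof}
The equation is
$$t\partial_t(t\partial_t-n-1)V=t^2\big(Q(V)-\Delta_xV\big).$$
Suppose that $V$ has a finite expansion with remainder $O(\eps t^{m-1/2})$, and that $t\partial_t$ may be applied to it twice. This holds for $m=2$. The Cauchy estimates allow us to differentiate in $x$. In $Q(V)$, the derivative $V_{tt}$ is multiplied by $V_t^2=O(t^2)$. Hence the right side has an expansion with remainder $O(\eps t^{m+1/2})$. We integrate the ordinary differential equation, whose homogeneous solutions are $1$ and $t^{n+1}$, and obtain the assertion for $m+1$. These integrations preserve holomorphic dependence.
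\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-h}]
Write $E\psi(z)=\zeta_0(z)\psi(x)$. The function
\begin{equation}\label{eq-f0}
f_0=L(\zeta v)-\zeta Q(\zeta v)
\end{equation}
has norm $O(\eps)$ in $X^1_0$ and vanishes in a ball containing the support of $\chi$. Set $\psi_{a,b}=\zeta\cdot(\psi\circ\Phi_{a,b})$ on $\{t=0\}$. Since $\psi$ is holomorphic in $\LB_1'$, this is a holomorphic function of $(a,b)\in\mathcal U$ with values in $C^4$ and with norm $O(\eps)$. Consider the equation
\begin{equation}\label{eq-q}
L_{a,b}(E\psi_{a,b}+q)-\zeta Q_{a,b}(E\psi_{a,b}+q)=f_0,\qquad q\in X^3_2 .
\end{equation}
Its left side is holomorphic with values in $X^1_0$, and $Q_{a,b}$ is cubic at the origin. By Lemma \ref{lem-linear} and the contraction principle, \eqref{eq-q} has a unique small solution $q_{a,b}$. It is holomorphic in $(a,b)$ and has norm $O(\eps)$. Put $v_{a,b}=E\psi_{a,b}+q_{a,b}$. For real $(a,b)$, uniqueness gives $v_{a,b}=(\zeta v)\circ\Phi_{a,b}$.

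Near $\bar B_r'$ we have $\chi=1$. There $V=e^{-a}v_{a,b}$ solves the original equation, and it extends holomorphically in $x$ by the identity \eqref{eq-shift}. By Lemma \ref{lem-ode}, its nonlocal coefficient is holomorphic in $(a,b)$ and is $O(\eps)$. For real $(a,b)$, this coefficient equals
$$e^{na}\big(h+a\Ob_n(\psi)\big)(e^ax+b).$$
The function $\Ob_n(\psi)$ is holomorphic and $O(\eps)$ near the closure of $\LB_r'$. So Lemma \ref{lem-fourier} applies to $h$ and gives $\|h_k\|\le C\eps r^{-k}$. Since $r<1$ is arbitrary, \eqref{eq-lie} completes the proof.
\end{proof}

\section{The Lower Bound for the Radius}\label{sec-lower}

We begin with convergence for small $t$. This is known \cite{Ki}, \cite{KL}, but we need the dependence on the size of the data.

\begin{lemma}\label{lem-major}
Let $\psi$ and $h$ be holomorphic and bounded by $\eps$ in a polydisc of radius $3d$ about $x_0$, where $d\le1$. There are $c,C,\eps_0>0$, depending only on $n$ and $d$, such that for $\eps\le\eps_0$ the formal solution with data $(\psi,h)$ converges for
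$$|x-x_0|<c,\qquad|t|<c,\qquad|\ell|\le\eps^{-1/2},$$
and is bounded there by $C\eps^{1/2}$.
\end{lemma}

\begin{proof}
Take $x_0=0$. We give $\sum p_j\ell^j$ the norm $\sum|p_j|\eps^{-j/2}$, and write $\ll$ for majorization of series in $(x,t)$ with respect to this norm. On polynomials of degree at most $i$, the operator $\partial_\ell$ has norm at most $i\eps^{1/2}$. So for $i\ge n+2$, the left side of \eqref{eq-rec} has an inverse of norm at most $C_0/(i(i-1))$, where $C_0=C_0(n)$.

Let $\Theta(s)=\sum_{m\ge0}(s/d)^m(m+1)^{-2}$, and define $F$ by $F''=\Theta$ and $F(0)=F'(0)=1$. Then $\Theta^2\ll C\Theta$ and $F'\ll C\Theta$. We claim that
$$W\ll\eta F(x_1+\dots+x_{n-1}+At),\qquad A^2=nC_0+1,\qquad\eta=C_1\eps^{1/2}.$$
The Cauchy estimates give this for the coefficients of $t^i$ with $i\le n+1$, if $C_1$ is large. Suppose it holds below the order $i$. Then the right side of \eqref{eq-rec} is majorized by the coefficient of $t^{i-2}$ in
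$$\eta(n-1+C\eta^2A^4)\,\Theta(x_1+\dots+x_{n-1}+At).$$
For small $\eps$ we have $C_0(n-1+C\eta^2A^4)\le A^2$, which gives the claim at the order $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Fix $r<1$ with $r^7>1-\delta$. All constants may depend on $n$ and $r$.

\emph{Step 1. We reduce to small data.} For a real unit vector $\omega$, the function $\mu\mapsto\rho^{-1}\varphi(\rho\mu\omega)$ extends holomorphically to the unit disc and is bounded by $(1-|\mu|)^{-1}$, because $\rho\gamma\le1$. On $(-1,1)$ it is bounded by $\rho$, because of \eqref{eq-norm}. By the two-constants theorem, it is bounded by $C\rho^\kappa$ for $|\mu|\le r$, with some $\kappa\in(0,1)$.

Set $\lambda=r^2\rho$ and $v(z)=\lambda^{-1}u(\lambda z)$. By the Cauchy estimates, \eqref{eq-lie} and \eqref{eq-flat}, the solution $v$ satisfies the hypotheses of Theorem \ref{thm-h} with $\eps=C\rho^\kappa$, provided $r_0$ is small. By that theorem and Lemma \ref{lem-major}, its formal solution $W(z,\ell)=\sum_jW_j(z)\ell^j$ is holomorphic and $O(\eps^{1/2})$ for
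$$x\in\LB'_{r^2},\qquad|t|<c,\qquad|\ell|\le\eps^{-1/2}.$$
Since $t^{nj}$ divides $W_j$, the Schwarz lemma gives
\begin{equation}\label{eq-Wj}
|W_j(z)|\le C\eps^{1/2}\big(C\eps^{1/2}|t|^n\big)^j .
\end{equation}

\emph{Step 2. We prove that $v=W(z,\log t)$ near the origin.} We argue as in \cite{BG}. By the proof of Theorem \ref{thm-h}, $v$ is holomorphic in $x$ near $0$. By Lemma \ref{lem-ode}, $e=D(v-W(z,\log t))$ vanishes to infinite order at $t=0$. Subtracting the two equations gives
$$|\partial_te|\le C_2t^{-1}|e|+C|D_xe|.$$
Hence $\tilde e=t^{-C_2}e$ is bounded and satisfies $|\tilde e|\le C\int_0^t|D_x\tilde e|$. We iterate this $m$ times, using the Cauchy estimates on $m$ nested polydiscs, and obtain $|\tilde e|\le C(Cmt)^m/m!$ near $x=0$. For small $t$ this tends to $0$ as $m\to\infty$. So $e=0$ near the origin, and the boundary values agree.

\emph{Step 3. We continue $W$ to $\LB_{r^3}$.} For $\beta\in\{\pm1,\pm i\}$, set
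$$G_2=\LB_{r^2}\cap\{\re(\beta t)>0\},\qquad G_1=G_2\cap\{|t|<c\}.$$
The closure of $G_1$ contains $\LB'_{r^2}\times\{0\}$. If $\xi\ne0$ and $\xi\cdot\xi=0$, then the vectors $\re(e^{i\theta}\xi)$ form a circle centered at the origin, and this circle meets $\{t=0\}$. By \eqref{eq-support}, the support functions of $\LB'_{r^2}\times\{0\}$ and $\LB_{r^2}$ agree at $\xi$. The same is then true of $G_1$ and $G_2$.

Fix a branch of $\log t$ in $G_2$. For $|\nu|\le\eps^{-1/4}$, the functions $W(z,\log t+\nu)$ are solutions in $G_1$, and they are $O(\eps^{1/2})$ by \eqref{eq-Wj}. By Lemma \ref{lem-zerner}, they extend, holomorphically in $(z,\nu)$ and with the bound $C\eps^{1/2}$, to
$$K_\beta=\overline{\LB}_{r^3}\cap\{\re(\beta t)\ge c/4\}.$$
Taking $\nu=\ell-\log t$ extends $W(z,\ell)$ to $K_\beta$. Nonempty intersections of the $K_\beta$ are convex and meet $\{|t|<c\}$, so these extensions agree. Thus $W$ is holomorphic and $O(\eps^{1/2})$ in $\LB_{r^3}\times\{|\ell|\le\eps^{-1/4}/2\}$.

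\emph{Step 4. We return to $u$.} Its formal solution is
$$\lambda W(z/\lambda,\ell-\log\lambda)=\sum_ju_j(z)\ell^j .$$
For small $r_0$ we have $|\log\lambda|\le\eps^{-1/4}/4$. The Cauchy estimate in $\ell$ and the maximum principle in $t$ give
$$\big|u_j(z)(t/\lambda)^{-nj}\big|\le\lambda\big(C\eps^{1/4}\big)^j\quad\text{in }\LB_{r^4\lambda}.$$
Also, $C\eps^{1/4}(t/\lambda)^n|\log t|\le1/2$ for $0<t<\lambda$. The Cauchy estimates on the circles $e^{i\theta}z$ now show that \eqref{eq-taylor} converges normally in $B^+_{r^5\lambda}$. The Lie ball $\LB_{r^4\lambda}$ contains every $(x,t)$ with $x$ real, $t$ complex and $|x|+|t|<r^4\lambda$. So the Cauchy estimates in $t$ show that \eqref{eq-exp} converges normally for $|x|+t<r^5\lambda$.

The sum $\sum u_j(\log t)^j$ is analytic in $B^+_{r^4\lambda}$ and equals $u$ near the origin. By the interior analyticity of $u$, it equals $u$ throughout. In particular, its expansion in $t$ is \eqref{eq-exp} at each boundary point. Finally, $r^5\lambda>(1-\delta)\rho$.
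\end{proof}

\section{The Upper Bound for the Radius}\label{sec-upper}

Let $v$ be a solution with smooth boundary value $\psi$ and nonlocal coefficient $h$. A \emph{companion} of $v$ is a real solution $\tilde v$ with the same boundary value whose nonlocal coefficient is
$$-h\quad\text{for $n$ even},\qquad h+\Ob_n(\psi)\quad\text{for $n$ odd}.$$
By Lemma \ref{lem-formal}, the expansion of $\tilde v$ is obtained from that of $v$ by $t\mapsto-t$ or by $\log t\mapsto\log t+1$, respectively. This relation is invariant under dilations.

\begin{theorem}\label{thm-comp}
For each $\delta>0$ there is $\eps>0$ with the following property. If $v$ is $\eps$-flat, $\psi$ is smooth, and $v$ has a companion in $B_1^+$, then $\psi$ is analytic near $0$ and $\gamma(\psi)\le1+\delta$.
\end{theorem}

No bound on the companion is assumed. Throughout this section, $p=2n$.

\begin{lemma}\label{lem-ob}
Let $m\in\{n,n+1\}$ be odd, and let $g_\nu$ be smooth real functions in an open subset of $\R^{m-1}$. If $g_\nu$ is locally bounded in $C^2$ and $\Ob_m(g_\nu)$ is locally bounded, then $g_\nu$ is locally bounded in $W^{m+1,p}$. If, in addition, $g_\nu$ and $\Ob_m(g_\nu)$ tend to $0$ locally uniformly, then $g_\nu\to0$ in $W^{m+1,p}_{\rm loc}$.
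\end{lemma}

\begin{proof}
The principal part is elliptic with Lipschitz coefficients. Every other term is a product of at least two derivatives $D^{k_l}g$, so $\sum(k_l-2)\le m-2$. By the Gagliardo--Nirenberg inequalities for $D^2g$, its $L^p$-norm in a ball is at most
$$C\big(1+\|D^{m+1}g\|_{L^p}\big)^{(m-2)/(m-1)}.$$
The interior $L^p$-estimate and the usual absorption over concentric balls prove the first assertion. Under the additional assumption, $g_\nu\to0$ in $C^m_{\rm loc}$ by compactness, and we apply the $L^p$-estimate once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
Let $v_\nu$ be $\eps_\nu$-flat with $\eps_\nu\to0$, with boundary values $\psi_\nu$ and companions $\tilde v_\nu$. It suffices to prove the conclusion along a subsequence. Lemma \ref{lem-real} bounds $\tilde v_\nu$ near each compact subset of $B_1'$, uniformly in $\nu$. We may therefore assume that $\tilde v_\nu$ converges near $B_1'$ to a solution $\tilde v$ with zero boundary value.

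\emph{Step 1. We prove that $\tilde v=0$ near the origin.} By Theorem \ref{thm-main}(1), applied after a dilation, it suffices to show that $\tilde v=o(t^{n+1})$.

Let $n$ be even. If $u$ solves our equation, then
$$U(x,t,t')=u\big(x,\sqrt{t^2+t'^2}\big)$$
solves the equation in dimension $n+1$, with $t'$ as the boundary variable. For $t\ne0$ it is smooth up to $t'=0$, so its logarithmic coefficient vanishes. Hence $\Ob_{n+1}(u)=0$; compare \cite{GR}. Define
$$g_\nu(x,t)=v_\nu(x,t)\quad\text{for }t\ge0,\qquad g_\nu(x,t)=\tilde v_\nu(x,-t)\quad\text{for }t\le0 .$$
The two Taylor series in $t$ agree. So $g_\nu$ is smooth in $B_1$, and $\Ob_{n+1}(g_\nu)=0$. By Lemma \ref{lem-ob}, $g_\nu$ converges in $C^{n+1}$ near $B_1'$. The limit vanishes for $t>0$, and hence $\tilde v=o(t^{n+1})$.

Let $n$ be odd, and set $w_\nu=\tilde v_\nu-v_\nu$. It is bounded in $X^3_2$ locally near $B_1'$. Subtracting the equations gives
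$$L'w_\nu:=Lw_\nu-b^{\alpha\beta}\partial_{\alpha\beta}w_\nu=t\,b'\cdot D^2w_\nu+b''\cdot Dw_\nu .$$
The coefficients are locally bounded in $X^1_0$, and $b^{\alpha\beta}$ is small in that norm in a thin neighborhood of any compact subset of $B_1'$. We cut off $b^{\alpha\beta}$ outside such a neighborhood. Then $L'$ is inverted by the same Neumann series in all the spaces of Lemma \ref{lem-linear}.

If $w_\nu$ is locally in $X^3_\mu$ and $\eta$ is a cutoff function, then $L'(\eta w_\nu)\in X^1_{\mu-1}$. We use this for $\mu=3/2,5/2,\dots,n+1/2$ with nested cutoffs. In the last step the right side lies in $Z$, and we obtain
\begin{equation}\label{eq-Y}
\|\eta w_\nu\|_Y\le C\|\eta_1w_\nu\|_{X^3_{3/2}},
\end{equation}
where $\eta_1$ is a larger cutoff function.

By the definition of a companion, $\tau(\eta w_\nu)=\eta\,\Ob_n(\psi_\nu)$. So $\Ob_n(\psi_\nu)$ is locally bounded. By Lemma \ref{lem-ob}, $\psi_\nu\to0$ weakly in $W^{n+1,p}_{\rm loc}$ and strongly in $C^n_{\rm loc}$. Hence $\Ob_n(\psi_\nu)\to0$ weakly, and Lemma \ref{lem-linear}(2) gives $\tilde v=O(t^{n+3/2})$.

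\emph{Step 2. We prove that $\tilde v_\nu\to0$ in $C^\infty_{\rm loc}(B_1^+)$.} We use the compactness and regularity theory of minimizing boundaries \cite{Simon}. The subgraphs of $\tilde v_\nu$ subconverge to a set $\mathcal E$ that minimizes the hyperbolic perimeter in $B_1^+\times\R$. Its boundary is an analytic hypersurface outside a closed set $S$ of dimension at most $n-7$.

By Step 1, $\partial\mathcal E$ contains an open piece of $\Pi=B_1^+\times\{0\}$. Since $\Pi\setminus S$ is connected, analyticity shows that $\partial\mathcal E$ coincides with $\Pi$ near every point of $\Pi\setminus S$. Downward translations map $\mathcal E$ into itself, so $\mathcal E=B_1^+\times(-\infty,0)$. De Giorgi's theorem now gives smooth convergence.

For $n$ even, Lemma \ref{lem-ob} yields $g_\nu\to0$ in $W^{n+2,p}_{\rm loc}(B_1)$. For $n$ odd, the bound in $X^3_2$ and the interior convergence show that the right side of \eqref{eq-Y} tends to $0$. Hence $\eta w_\nu\to0$ in $Y$ for every $\eta\in C_c^\infty(B_1)$. By Lemma \ref{lem-ob}, $\psi_\nu\to0$ in $W^{n+1,p}_{\rm loc}(B_1')$.

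\emph{Step 3. We apply complex scaling with the boundary value as an unknown.} Fix $r<1$ with $r^{-2}<1+\delta$, and use the notation of Section \ref{sec-nonlocal}. Let $m\in\{n,n+1\}$ be odd, let $B$ be the unit ball in $\R^{m-1}$, and set
$$\mathcal W=W^{m+1,p}(B)\cap W_0^{(m+1)/2,p}(B).$$
The operator $(\Ob_m)_{a,b}:\mathcal W\to L^p(B)$ is holomorphic near $0$. For $b=0$, its linearization at $0$ is a nonzero multiple of $\Delta_{a,0}^{(m+1)/2}$. This operator is elliptic and equals $\Delta^{(m+1)/2}$ near $\partial B$, so it is Fredholm. It is invertible for $a=0$. By the analytic Fredholm theorem, it is invertible outside a discrete set of $a$. We can therefore choose a small real $\alpha$, with $e^\alpha>r$, such that the linearization is invertible for all $(a,b)$ near $(\alpha+i[-\pi,\pi])\times\{0\}$. We consider only such $(a,b)$, and omit the index $\nu$.

For $n$ even, the equation
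$$(\Ob_{n+1})_{a,b}(\hat g)=\Ob_{n+1}(\zeta g)$$
has a unique small solution $\hat g\in\mathcal W$. It is holomorphic in $(a,b)$ and tends to $0$ as $\nu\to\infty$. The right side vanishes in a ball containing the support of $\chi$. So $\hat g=(\zeta g)\circ\Phi_{a,b}$ for real $(a,b)$.

For $n$ odd, let $f_0$ be as in \eqref{eq-f0}, and set
$$f_1=L(\zeta w)-\zeta\big[Q(\zeta v+\zeta w)-Q(\zeta v)\big],\qquad f_2=\Ob_n(\zeta\psi)-\zeta\,\Ob_n(\psi).$$
These three functions vanish in a ball containing the support of $\chi$. They tend to $0$ in $X^1_0$, $Z$ and $L^p$, respectively. For $(\hat w,\hat\psi,q)\in Y\times\mathcal W\times X^3_2$, put $\hat v=E\hat\psi+q$ and consider the system
\begin{align*}
L_{a,b}\hat w-\zeta\big[Q_{a,b}(\hat v+\hat w)-Q_{a,b}(\hat v)\big]&=f_1,\\
(\Ob_n)_{a,b}(\hat\psi)-e^{-(n+1)a\chi}\tau(\hat w)&=f_2,\\
L_{a,b}\hat v-\zeta Q_{a,b}(\hat v)&=f_0 .
\end{align*}
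Here $\mathcal W\subset C^{3,1/2}$, since $n\ge3$. The nonlinear term in the first equation is a subordinate operator applied to $\hat w$, because $\hat v_t$ and $\hat w_t$ are $O(t)$. So the left side is holomorphic with values in $Z\times L^p(B)\times X^1_0$. Its linearization at $0$ is triangular with invertible diagonal entries.

The system therefore has a unique small solution, which is holomorphic in $(a,b)$ and tends to $0$ as $\nu\to\infty$. For real $(a,b)$, the compositions of $\zeta w$, $\zeta\psi$ and $\zeta v$ with $\Phi_{a,b}$ give a small solution. Hence $\hat\psi=(\zeta\psi)\circ\Phi_{a,b}$ for real $(a,b)$.

In both cases Lemma \ref{lem-fourier} applies to $\psi$. It shows that $\psi$ is analytic near $0$ and that $\|\psi_k\|\le M_\nu r^{-2k}$, with $M_\nu\to0$. For large $\nu$ we obtain $\gamma(\psi)\le r^{-2}<1+\delta$.
\end{proof}

To construct a companion from a convergent expansion, we must control derivatives of the coefficients. The following lemma is a nonlinear counterpart of the estimates for elliptic iterates in \cite{KN}.

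\begin{lemma}\label{lem-iter}
Let $\sum t^iw_i(x,\ell)$ be a real formal solution with smooth coefficients near a closed ball $\bar B'_{2d}(x_0)$. Suppose that the coefficients of $w_i$ are bounded there by $A^i$ for $i\ge2$. Then they are bounded by $K^i$ in $W^{2,p}(B'_d(x_0))$, for some $K$.
\end{lemma}

\begin{proof}
We sum all norms over the powers of $\ell$. Let $U_i=B'_{d+d/i}(x_0)$ and
$$M_i=\|D^2w_i\|_{L^p(U_i)}+i\|Dw_i\|_{L^\infty(U_i)}+i^2\|w_i\|_{L^\infty(U_i)}\quad(i\ge2).$$
Put $M_0=1$ and $M_1=0$. For $i\ge3$, the coefficient of $t^i$ in \eqref{eq-poly} is an equation
$$g^{\alpha\beta}\partial_{\alpha\beta}w_i=O(i^2|Dw_i|)+O(i^CA^i)+N_i .$$
The second term on the right contains the terms with $w_i$ or $w_{i+2}$ undifferentiated, and the contribution of $u_t^3/t$. The term $N_i$ is a sum of triple products whose indices are less than $i$ and have the sum $i$ or $i+2$. Each product contains at most one second derivative. The interior $L^p$-estimate from $U_{i-1}$ to $U_i$, together with interpolation, gives
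$$M_i\le Ci^CA^i+C\sum M_{i_1}M_{i_2}M_{i_3},$$
where the sum runs over the same indices.

Suppose $M_l\le K^{l-5/2}l^{-2}$ for $3\le l<i$. Products in which no index exceeds $2$ occur only for $i\le6$. If exactly one index exceeds $2$, it lies between $i-4$ and $i-2$. If at least two indices exceed $2$, the power of $K$ is at most $i-3$. Hence
$$M_i\le Ci^CA^i+CK^{i-3}i^{-2}\le K^{i-5/2}i^{-2},$$
provided $K$ is large, independently of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
We take $r_0<e^{-2}$ so small that, by \eqref{eq-flat}, Theorems \ref{thm-h} and \ref{thm-comp} apply to the dilations below. The \emph{reflected series} is obtained from \eqref{eq-exp} or \eqref{eq-taylor} by $t\mapsto-t$ for $n$ even and by $\log t\mapsto\log t+1$ for $n$ odd. It is a formal solution.

We first show that $\varphi$ is analytic in $B_r'$ if the terms of \eqref{eq-exp} are bounded in $B_r^+$. Lemma \ref{lem-iter} applies near each $x_0\in B_r'$. So the reflected series converges in $W^{2,p}$ in a small half ball about $x_0$. Its sum satisfies \eqref{eq-poly}, is smooth for $t>0$ by elliptic regularity, and is a companion of $u$ there. Theorem \ref{thm-comp}, applied after a dilation, shows that $\varphi$ is analytic near $x_0$.

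Now consider either hypothesis, and let $F_k$ be the sum of the terms of order $k$ in the corresponding reflected series. For $0<\theta<1$, $t<\theta r$ and $j\le k/2$, we have
$$|\log t+1|^j\le|\log t|^j\le\theta^{-k/2}|\log(t/\theta)|^j .$$
By comparing each term at $(x,t)$ with the original term at $(x,t/\theta)$ or $(x/\theta,t/\theta)$, we get
$$|F_k|\le C(k+1)\theta^{k/2}\quad\text{in }B^+_{\theta r}.$$
For \eqref{eq-taylor} and $n$ even, we have also used $|P_{k,0}(x,-t)|=|P_{k,0}(-x,t)|$. So $\tilde u=\sum F_k$ is continuous in $B_r^+\cup B_r'$, and its boundary value is $\varphi$.

In a complex neighborhood of each point of $B_r^+$ we also have $|F_k|\le C^{k+1}$. This follows from \eqref{eq-lie} for the series \eqref{eq-taylor}, and from Theorem \ref{thm-h} and Lemma \ref{lem-major} for the series \eqref{eq-exp}. By the two-constants theorem, $\sum F_k$ converges in a smaller complex neighborhood. Hence $\tilde u$ is analytic in $B_r^+$.

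By part (1) and its proof, $\tilde u$ is a companion of $u$ near the origin. By analyticity, it solves the equation in all of $B_r^+$. The nonlocal coefficients of $u$ and $\tilde u$ are analytic in $B_r'$ by Theorem \ref{thm-h}, so the relation between them also holds throughout $B_r'$. Thus $\tilde u$ is a companion of $u$ in $B_r^+$. Theorem \ref{thm-comp}, applied to $r^{-1}u(r\,\cdot)$, gives $r\gamma\le1+\delta$.
\end{proof}

Corollary \ref{cor-radius} is immediate from the two parts of Theorem \ref{thm-main}. So is Theorem \ref{thm-iff}, because normal convergence in some half ball is equivalent to local bounds $|c_{i,j}|\le A^i$, and dilations preserve bounds of this form.

\appendix
\section{Continuation of Small Solutions}

The following lemma adapts the theorems of Zerner \cite{Ze} and Bony and Schapira \cite{BS} for linear equations to small solutions of a nonlinear one.

\begin{lemma}\label{lem-zerner}
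Let $G_1\subset G_2$ be bounded open convex subsets of $\C^n\setminus\{t=0\}$ whose support functions agree at every $\xi$ with $\xi\cdot\xi=0$. Let $K\subset G_2$ be a compact convex set that meets $G_1$. There are $\eps_0>0$ and $C$ such that every holomorphic solution of $Lv=Q(v)$ in $G_1$ with $M=\sup|v|\le\eps_0$ extends to a neighborhood of $K$, with $|v|\le CM$ there. Holomorphic dependence on parameters is preserved.
\end{lemma}

\begin{proof}
Call an open convex set $G\subset G_2$ that meets $G_1$ \emph{good} if the conclusion holds for all its compact convex subsets that meet $G_1$.

Suppose $G$ is good and contains a ball that touches $\partial G$ at $z_0\in G_2$. Suppose the supporting half space at $z_0$ is $\{\re\xi\cdot(z-z_0)<0\}$, with $|\xi|=1$ and $\xi\cdot\xi\ne0$. For small $d>0$, the complex hyperplane $\{\xi\cdot(z-z_0)=-d\}$ contains a closed ball of radius $c_1\sqrt d$ that lies in $G$ and is centered at distance $d$ from $z_0$. This hyperplane is noncharacteristic when $Dv$ is small.

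We dilate by $d^{-1/2}$ and apply the Cauchy--Kovalevskaya theorem. If $M$ is small, depending on $d$, then $v$ extends to the concentric ball of radius $c_2\sqrt d$ in $\C^n$, with a bound $C_dM$. The constant $c_2$ does not depend on $d$. So for a fixed small $d$, the extension covers a neighborhood of $z_0$.

Write $H$ for support functions. By the hypothesis and compactness, there is a compact convex set $K_0\subset G_1$ with
$$H_{K_0}(\xi)>H_K(\xi)\quad\text{whenever }|\xi|=1\text{ and }\xi\cdot\xi=0 .$$
Take $z_1\in K_0$ and an open ball $B\subset\C^n$ about $0$ such that $K_0+\bar B\subset G_1$ and $K+\bar B\subset G_2$. The sets
$$G(s)=\operatorname{conv}\big(K_0\cup((1-s)z_1+sK)\big)+B,\qquad0\le s\le1,$$
increase continuously with $s$, and $G(0)$ is good. Hence there is a largest $s$ for which $G(s)$ is good.

Every boundary point of $G(s)$ has an interior tangent ball. If its normal satisfies $\xi\cdot\xi=0$, then the point lies in $K_0+\bar B\subset G_1$, by the choice of $K_0$. Otherwise the local extension above applies. We cover $\partial G(s)$ by finitely many of the resulting balls, centered at boundary points. By convexity, two such balls that intersect also intersect inside $G(s)$, so the extensions agree. If $s<1$, this contradicts the maximality of $s$. Therefore $G(1)$ is good, and it contains $K$. Each step preserves holomorphic dependence on parameters.
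\end{proof}

\end{document}
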